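\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Mod}{Mod}

\title{Quasi-flats in the complexes of reducing spheres\\ and primitive disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for $g\ge3$ neither the reducing sphere complex nor the primitive disk complex of the genus-$g$ Heegaard splitting of $S^3$ is Gromov hyperbolic. Every component of either complex contains a quasi-flat of dimension $2\lfloor (g-1)/2\rfloor$. We also show that distance in the primitive disk complex can be exponentially larger than the sum of all large subsurface projections, so that this complex has no distance formula of Masur--Minsky type. Both results come from a model of the splitting built on the boundary torus of a knot whose group has large rank.
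\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S^3=V\cup_S W$ be a Heegaard splitting of genus $g$. A \emph{meridian} of a handlebody is an essential curve on its boundary that bounds a disk. A \emph{reducing curve} is a meridian of both $V$ and $W$, and a \emph{primitive curve} is a meridian of $V$ that crosses some meridian of $W$ exactly once. For $g\ge3$, these two kinds of curves span subcomplexes of the curve complex of $S$: the \emph{reducing sphere complex} $\cR_g$ and the \emph{primitive disk complex} $\cP_g$. The \emph{Goeritz group} $\G_g<\Mod(S)$, which consists of the mapping classes that extend over $V$ and over $W$, acts on both.

The curve complex is Gromov hyperbolic \cite{MM1}, and so is the disk complex spanned by all meridians of $V$ \cite{MS}. In genus 2, the primitive disk complex and the reducing sphere complex (whose edges then record intersection number 4) are quasi-isometric to trees \cite{akbas,cho}. Schleimer \cite{schleimer} raised the problem of describing the geometry of $\cR_g$ in terms of subsurfaces, and Zupan \cite{zupan} began the study of this geometry for $g\ge3$. To our knowledge it has remained open whether $\cR_g$ or $\cP_g$ is hyperbolic for any $g\ge3$. Our first result answers both questions in every genus.

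\begin{mainthm}[Quasi-flats]\label{thm:flats}
Fix $g\ge3$ and set $k=\lfloor (g-1)/2\rfloor$. Every component of $\cR_g$, and every component of $\cP_g$, is preserved by a subgroup $\Z^{2k}<\G_g$ whose orbit maps to that component are quasi-isometric embeddings. In particular, no component of either complex is Gromov hyperbolic.
\end{mainthm}

\begin{rmk}[Connectivity]
Connectivity of the complexes $\cR_g$ is equivalent to Powell's conjecture on generators for the groups $\G_g$ \cite{zupan}. The conjecture holds in genus 3 \cite{FS}, and a proof in all genera has been announced by Iguchi \cite{iguchi}. Theorems \ref{thm:flats} and \ref{thm:formula} do not depend on it.
\end{rmk}

\paragraph{Distance formulas.}
A subsurface $X\subset S$ is a \emph{hole} for a subcomplex of the curve complex if every vertex of the subcomplex cuts $X$. Masur--Schleimer \cite{MS} proved that distance in the disk complex is comparable to the sum of the large subsurface projections to its holes, and Tshishiku \cite{tshishiku} proved the same for $\cP_2$. For $g\ge3$ there is no such formula for $\cR_g$, because reducing curves with intersection number 4 can be arbitrarily far apart \cite{zupan}. We show that there is none for $\cP_g$ either.

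\begin{mainthm}[No distance formula]\label{thm:formula}
Fix $g\ge3$ and a word metric on $\Mod(S)$. There exist a primitive curve $d$, a constant $C$, and elements $h_n\in\G_g$ for $n\ge1$, such that $h_n$ has word length at most $Cn$ in $\Mod(S)$ and
\[\frac{2^n}{C}-1\le d_{\cP_g}(d,h_nd)<\infty .\]
For every sufficiently large cutoff, the sum of the projection distances $d_X(d,h_nd)$ that exceed the cutoff, taken over all subsurfaces $X$, is $O(n)$.
\end{mainthm}

\begin{cor}[Distortion]\label{cor:distortion}
The genus-$3$ Goeritz group is at least exponentially distorted in the genus-$3$ mapping class group.
\end{cor}

\begin{proof}
By \cite{FS,zupan}, $\G_3$ is finitely generated and $\cR_3$ is connected. Then $\cP_3$ is connected (Remark \ref{rmk:connected}), so the orbit map $\G_3\to\cP_3$ is Lipschitz. By Theorem \ref{thm:formula}, the word length of $h_n$ in $\G_3$ grows at least exponentially.
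\end{proof}

\paragraph{About the proof of Theorem \ref{thm:flats}.}
Disjoint holes that support independent pseudo-Anosov symmetries produce quasi-flats; see \cite[\S5]{MS}. We need many such holes, and the symmetries must extend over both handlebodies and preserve a component of the complex. The complement of a nonseparating, non-primitive meridian is a hole for the primitive disk complex \cite[\S2]{tshishiku}. To find much smaller holes, we use the rank of a knot group to choose meridians $a_1,\dots,a_k$ whose entire normal closure contains no primitive curve. Any curve that meets every essential disk of $V$ cut along the $a_i$ then meets every primitive curve (Proposition \ref{prop:hole}). We build the splitting so that such curves appear as leaves of a foliation of a torus. The holes are thin bands of leaves, and the symmetries are products of the eyeglass twists of Freedman--Scharlemann \cite{FS}.

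\paragraph{About the proof of Theorem \ref{thm:formula}.}
Cutting $V$ along one non-primitive disk leaves a handlebody with two spots. Each primitive curve coarsely determines a path between the spots, and we compare such paths with a counting quasimorphism. The idea of measuring disks by paths between spots comes from Hamenst\"adt's work on spotted disk and sphere graphs \cite{hamenstadt}. The use of Whitehead's lemma to control counting functions goes back to Bardakov--Shpilrain--Tolstykh \cite{BST}. The element $h_n$ drags one spot along an exponentially long loop, as in the distortion argument of Hamenst\"adt--Hensel \cite{HH} for handlebody groups. We take a commutator to make it extend over $W$ as well.

\begin{rmk}[Scope]
Our bounds are lower bounds. We do not determine the largest dimension of a quasi-flat, or the exact distortion of $\G_3$, and we do not classify all holes.
\end{rmk}

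\section{Background and auxiliary results}

Throughout, $g\ge3$. Distances in $\cP_g$ and $\cR_g$ are measured in the 1-skeleton. We write $T_c$ for the Dehn twist about a curve $c$.

\subsection{Primitive curves and reducing curves}\label{sec:primitive}

A \emph{dual pair} $(d,b)$ consists of a meridian $d$ of $V$ and a meridian $b$ of $W$ that cross exactly once. The boundary of a regular neighborhood of $d\cup b$ is a reducing curve, denoted $r(d,b)$. Since $d$ crosses a disk of $W$ once, it represents a member of a basis of the free group $\pi_1(W)$.

By Waldhausen's theorem \cite{waldhausen}, $S^3$ has a unique Heegaard splitting of each genus. Applying this on the two sides of a reducing sphere gives two standard facts: each side of a reducing curve contains a dual pair, and $\G_g$ acts transitively on dual pairs. Thus every component of $\cR_g$ contains a vertex $r(d,b)$, and $\G_g$ acts transitively on the components of $\cR_g$ and on the components of $\cP_g$.

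\begin{rmk}\label{rmk:connected}
If $\cR_g$ is connected, then so is $\cP_g$. Indeed, the primitive curves disjoint from a given reducing curve span a join of two nonempty complexes, which is connected. The joins for adjacent reducing curves share a vertex, and every primitive curve lies in one of the joins.
\end{rmk}

We use the following theorem once, in the next lemma.

\begin{thm}[Zupan \cite{zupan}]\label{thm:zupan}
Two reducing curves that meet in at most six points lie in the same component of $\cR_g$.
\end{thm}

\begin{lem}[Preserving components]\label{lem:component}
Let $(d,b)$ be a dual pair. If $h\in\G_g$ fixes $b$, then $h$ preserves the component of $\cP_g$ containing $d$ and the component of $\cR_g$ containing $r(d,b)$.
\end{lem}

\begin{proof}
Set $d'=h(d)$, so that $(d',b)$ is a dual pair. Choose transverse disks $D,D'\subset V$ bounded by $d,d'$ that meet only in arcs, with $d\cap d'\cap b=\emptyset$. If $D\cap D'\ne\emptyset$, these arcs cut off at least two outermost subdisks of $D'$, and one of them misses $b$. Surger $D$ along it. One of the two resulting disks has boundary crossing $b$ exactly once. This disk can be pushed off $D$, and it meets $D'$ in fewer arcs than $D$ does.

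By induction there is a sequence $d=c_0,\dots,c_s=d'$ of meridians of $V$, each crossing $b$ once, with consecutive terms disjoint. This is a path in $\cP_g$. If the neighborhood of $c_i\cup b$ is chosen thinner than that of $c_{i+1}\cup b$, then $r(c_i,b)$ and $r(c_{i+1},b)$ meet in four points. Theorem \ref{thm:zupan} now puts $r(d,b)$ and $h(r(d,b))=r(d',b)$ in one component of $\cR_g$.
\end{proof}

\subsection{Subsurface projection}\label{sec:projection}

A curve \emph{cuts} an essential subsurface $X$ if it cannot be isotoped off $X$. For curves $c,c'$ that cut $X$, let $d_X(c,c')$ be the diameter of the union of their projections to the curve complex of $X$. When $X$ is a four-holed sphere, this complex is the Farey graph. We need three facts.
\begin{itemize}
\item Fact 1. If $c_0,\dots,c_s$ is a path in the curve complex and each $c_i$ cuts $X$, then $d_X(c_0,c_s)\le 3s+3$ \cite[\S4]{MS}.
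\item Fact 2. A pseudo-Anosov mapping class of $X$ has quasi-geodesic orbits in the curve complex of $X$ \cite{MM1}.
\item Fact 3. Fix a curve $c$ and a sufficiently large cutoff. For $h\in\Mod(S)$, the sum of those $d_X(c,hc)$ that exceed the cutoff is at most a linear function of the word length of $h$. This follows from the distance formula \cite[Thm.\ 6.12]{MM2}, applied to a marking that contains $c$.
\end{itemize}

\subsection{Separable elements of free groups}\label{sec:free}

Let $F$ be a free group of rank at least 2. An element is \emph{separable} if it lies in a proper free factor. Let $\|w\|$ be the least number of separable elements whose product is $w$. This norm is invariant under conjugation.

Fix a basis of $F$. The \emph{Whitehead graph} of a cyclically reduced word has a vertex for each basis element and each inverse, and an edge from $x^{-1}$ to $y$ for each cyclic subword $xy$. Whitehead's lemma says that the Whitehead graph of a separable word is disconnected or has a cut vertex; see \cite{stallings}.

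\begin{lem}\label{lem:whitehead}
Let $z_0,\dots,z_\ell$ be a basis of $F$, and let $u=z_0^{p_0}z_1^{p_1}\cdots z_\ell^{p_\ell}$ with every $p_j\ge2$.
\begin{enumerate}
\item[(i)] The element $u$ is not separable.
\item[(ii)] Suppose $u$ and $u'\in F$ are linearly independent in $H_1(F;\mathbb Q)$. Then there is a homogeneous quasimorphism $\phi:F\to\R$ that vanishes on $u'$ and on all separable elements, and satisfies $\phi(u)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The Whitehead graph of $u$ contains the cycle $z_0,z_0^{-1},z_1,z_1^{-1},\dots,z_\ell,z_\ell^{-1}$ through all the vertices. A graph with such a cycle is connected and has no cut vertex. This proves (i).

For (ii), fix $L\ge2$. Count the occurrences of $u^L$ in a reduced word, allowing overlaps, and subtract the number of occurrences of $u^{-L}$. This is a Brooks quasimorphism \cite{brooks}; let $\phi$ be its homogenization. Since $u$ is a positive word, $\phi(u)>0$. If $w$ is cyclically reduced and $\phi(w)\ne0$, then $u^{L}$ or $u^{-L}$ occurs in a power of $w$. In that case the Whitehead graph of $w$ contains the cycle above, so $w$ is not separable. Finally, if $\phi(u')\ne0$ for arbitrarily large $L$, then $u$ and $u'$ have conjugate nonzero powers, contrary to the hypothesis. So $\phi(u')=0$ for large $L$.
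\end{proof}

\begin{lem}\label{lem:crossing}
Let $H$ be a handlebody of genus at least $2$, and let $\Delta\subset H$ be an essential disk. A loop that misses $\Delta$ is separable in $\pi_1(H)$. A loop $w$ that crosses $\Delta$ exactly $s\ge1$ times satisfies $\|w\|\le s$.
\end{lem}

\begin{proof}
If $\Delta$ separates, it determines a splitting $\pi_1(H)=F'*F''$ into nontrivial factors. Then $w$ is conjugate into a factor (if $s=0$) or to a product of $s$ elements of the factors. Otherwise $\Delta$ determines a splitting $F'*\langle t\rangle$. Then $w$ is conjugate into $F'$ (if $s=0$) or to a product of $s$ elements $t^{\pm1}v$ with $v\in F'$, each of which belongs to a basis.
\end{proof}

\section{A torus model for the Heegaard splitting}\label{sec:model}

Fix integers $1\le k\le\ell$ with $k+\ell+1=g$. In this section we obtain $V$ from a knotted solid torus by drilling out $\ell$ arcs and attaching $k$ handles. We then find curves that meet all primitive curves, and a large subgroup of $\G_g$.

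\subsection{The construction}

\paragraph{The knot.}
Let $K$ be a connected sum of $k$ trefoils. It has a $(k+1)$-bridge presentation, and joining consecutive maxima gives a system of $k$ disjoint unknotting tunnels.

The group $\pi_1(S^3\setminus K)$ is an amalgam of $k$ trefoil groups over a meridian. Each trefoil group maps onto $\Z_3\rtimes\Z_2$ with the meridian going to a reflection. Hence $\pi_1(S^3\setminus K)$ maps onto $(\Z_3)^k\rtimes\Z_2$, where $\Z_2$ acts by $-1$. Nielsen moves turn any generating set of this quotient into one with a single element outside $(\Z_3)^k$, and the other elements must then span $(\Z_3)^k$. Therefore
\begin{equation}\label{eqn:rank}
\operatorname{rank}\pi_1(S^3\setminus K)\ge k+1 .
\end{equation}

\paragraph{The foliation.}
Let $J$ be a tubular neighborhood of $K$. Identify $T=\pa J$ with $\R^2/\Z^2$ so that the circles $\mu_s=\{s\}\times\R/\Z$ bound disks in $J$. Set $m=3\ell+2$, and foliate $T$ by the level curves of
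\[T\to\R/\Z,\qquad (s,t)\mapsto mt-s .\]
We call these curves \emph{leaves} and orient them by increasing $s$. A leaf meets each $\mu_s$ in $m$ equally spaced points, and it visits them in their cyclic order on $\mu_s$.

\paragraph{Drilling.}
Choose disjoint arcs $e_1,\dots,e_\ell\subset\mu_{1/2}$, numbered in cyclic order, each of length strictly between $2/m$ and $3/m$. We ask that their $2\ell$ endpoints lie on distinct leaves. Push the interior of each $e_j$ into $J$, and remove thin tubes around the resulting arcs. What remains is a handlebody $V'$ of genus $\ell+1$.

The tubes meet $T$ in $2\ell$ small disks, which we call \emph{mouths}. Let $b_j$ be the meridian of the $j$th tube. Let $D_j\subset V'$ be the disk between that tube and $e_j$, and let $D_0\subset V'$ be a disk bounded by $\mu_0$. The disks $D_0,\dots,D_\ell$ cut $V'$ into a ball. Write $F=\pi_1(V')$, and let $x_0,\dots,x_\ell$ be the basis dual to these disks, oriented so that leaves cross each disk positively.

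\paragraph{Attaching handles.}
Attach $k$ one-handles to $V'$ along the tunnels of $K$, and call the result $V$. The attaching regions are $2k$ small disks in $T$, which we call \emph{feet}. By an isotopy of the tunnels we may place the feet wherever we like. We always keep them disjoint from the mouths and from $\mu_0\cup\mu_{1/2}$, and we specify them further in \S\ref{sec:flats} and \S\ref{sec:formula}. Let $a_1,\dots,a_k$ be the boundaries of the cocores of the handles.

The exterior $W'$ of $J$ and the tunnels is a handlebody, and the exterior $W$ of $V$ is obtained from $W'$ by attaching the $\ell$ tubes as one-handles along the mouths. So $S^3=V\cup_SW$ is a Heegaard splitting of genus $k+\ell+1=g$. By Waldhausen's theorem, it suffices to prove our results for this splitting. Set $d=\pa D_1$, so that $(d,b_1)$ is a dual pair.

Let $Z$ be $T$ with the interiors of the feet and the mouths removed. It is a subsurface of $S$ whose complement is a union of annuli around the $a_i$ and $b_j$.

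\subsection{Leaves meet all primitive curves}

Let $\cN$ be the normal closure of $a_1,\dots,a_k$ in $\pi_1(S)$.

\begin{lem}\label{lem:normal}
No primitive curve lies in $\cN$.
\end{lem}

\begin{proof}
Adding the handles of $V$ to $W$ amounts to attaching two-handles along the $a_i$. The result is the exterior of $K$ with $\ell$ one-handles attached. Hence
\[\pi_1(W)/\langle\!\langle a_1,\dots,a_k\rangle\!\rangle\cong\pi_1(S^3\setminus K)*F_\ell ,\]
where $F_\ell$ is free of rank $\ell$. By (\ref{eqn:rank}) and Grushko's theorem, this group has rank at least $g$. A primitive curve in $\cN$ would be a member of a basis of $\pi_1(W)$ that dies in the quotient, and the quotient would then have rank at most $g-1$.
\end{proof}

\begin{lem}\label{lem:leaf}
Let $u$ be a leaf contained in $Z$, and for $1\le j\le\ell$ set $p_j=|u\cap e_j|$. The class of $u$ in $H_1(F)$ is $mx_0+\sum_{j\ge1} p_jx_j$. In a suitable basis of $F$, the curve $u$ represents $z_0^{p_0}z_1^{p_1}\cdots z_\ell^{p_\ell}$ with all exponents at least $2$. In particular, $u$ meets every essential disk of $V'$.
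\end{lem}

\begin{proof}
The length of $e_j$ forces $p_j\in\{2,3\}$. Consider the basis $y_0=x_0$ and $y_j=x_0x_j$ for $j\ge1$. The leaf runs $m$ times around $J$. A circuit that starts just before $\mu_0$ reads $y_j$ if it crosses $e_j$, and reads $y_0$ if it crosses none of the arcs. The circuits that cross $e_j$ are consecutive. Thus, up to conjugacy,
\[u=y_1^{p_1}y_0^{s_1}\,y_2^{p_2}y_0^{s_2}\cdots y_\ell^{p_\ell}y_0^{s_\ell},\qquad p_0:=\sum_{j=1}^\ell s_j=m-\sum_{j=1}^\ell p_j\ge2 .\]
This gives the homology class. Set $z_0=y_0$, and let $z_j$ be the conjugate of $y_j$ by $y_0^{s_1+\dots+s_{j-1}}$. These elements form a basis, and the word above equals $z_1^{p_1}\cdots z_\ell^{p_\ell}z_0^{p_0}$. The last statement follows from Lemmas \ref{lem:whitehead}(i) and \ref{lem:crossing}.
\end{proof}

\begin{prop}[Criterion for holes]\label{prop:hole}
A connected essential subsurface $X\subset S$ that contains a leaf $u\subset Z$ is a hole for $\cP_g$ and for $\cR_g$.
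\end{prop}

\begin{proof}
We claim that if $D\subset V$ is a properly embedded disk with $\pa D\cap u=\emptyset$, then $\pa D\in\cN$. We may assume that $D$ meets the cocores of the handles transversely in arcs, and we induct on the number of arcs.

If there are none, push $D$ off the handles, so that it is a disk in $V'$ missing $u$ and the feet. By Lemma \ref{lem:leaf}, $\pa D$ bounds a disk in $\pa V'$. Removing the feet from this disk leaves a planar surface in $S$ whose other boundary components are parallel to curves $a_i$. Hence $\pa D\in\cN$.

Otherwise, surger $D$ along an outermost subdisk of a cocore. This gives two disks, each meeting the cocores in fewer arcs. Their boundaries miss $u$ because $u$ is disjoint from the $a_i$. By induction both boundaries lie in $\cN$, and $\pa D$ is a product of conjugates of them. This proves the claim.

By the claim and Lemma \ref{lem:normal}, no primitive curve can be isotoped off $u$. So $X$ is a hole for $\cP_g$. If a reducing curve missed $X$, then its side not containing $X$ would contain a primitive curve, which is impossible. So $X$ is also a hole for $\cR_g$.
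\end{proof}

\subsection{Goeritz elements supported on the torus}

Let $\Mod(Z)$ be the mapping class group of $Z$ relative to its boundary. Filling in disks defines two homomorphisms
\[\Mod(Z)\to\Mod(Z\cup\text{feet}),\qquad \Mod(Z)\to\Mod(Z\cup\text{mouths}).\]
Let $\B<\Mod(Z)$ be the intersection of their kernels. Elements of $\Mod(Z)$ act on $S$ by extending by the identity.

\begin{prop}\label{prop:goeritz}
Every element of $\B$ acts on $S$ as an element of $\G_g$. It preserves the component of $d$ in $\cP_g$ and the component of $r(d,b_1)$ in $\cR_g$.
\end{prop}

\begin{proof}
Let $h$ be a homeomorphism representing an element of $\B$. Its extension by the identity to $\pa V'$ is isotopic to the identity, so it extends over $V'$ using a collar. This extension is the identity on the feet, so it extends further by the identity over the handles. Thus $h$ extends over $V$. The same argument, with $W'$, the mouths and the tubes, extends $h$ over $W$. Since $h$ fixes $b_1$, Lemma \ref{lem:component} gives the second statement.
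\end{proof}

\section{Construction of quasi-flats}\label{sec:flats}

Here we prove Theorem \ref{thm:flats}. Use the model of \S\ref{sec:model} with $k=\lfloor(g-1)/2\rfloor$ and $\ell=g-1-k\ge k$. Let $(\mathcal X,x)$ be either $(\cP_g,d)$ or $(\cR_g,r(d,b_1))$. Since $\G_g$ is transitive on the components of $\mathcal X$ (\S\ref{sec:primitive}), it is enough to treat the component of $x$.

\paragraph{Step 1: disjoint holes.}
Choose $2k$ of the $2\ell$ endpoints of the arcs $e_j$. On the leaf through each chosen endpoint, center one foot. Take the feet and mouths to be very small. Then these $2k$ leaves have pairwise disjoint annular neighborhoods in $T$, each bounded by two leaves, and each containing exactly one foot and one mouth.

Intersecting the annuli with $Z$ gives pairwise disjoint four-holed spheres $X_1,\dots,X_{2k}\subset S$. Each boundary curve is a leaf, or is parallel to some $a_i$ or $b_j$, so each is essential in $S$. By Proposition \ref{prop:hole}, every $X_i$ is a hole for $\mathcal X$.

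\paragraph{Step 2: commuting Goeritz elements.}
In $X_i$, choose two non-isotopic curves $c_i,c_i'$, each separating the foot and the mouth from the two boundary leaves. Set
\[f_i=T_{c_i}T_{c_i'}^{-1}.\]
The curves $c_i,c_i'$ fill $X_i$, so $f_i$ is pseudo-Anosov on $X_i$ by Thurston's construction \cite{thurston}.

When the foot is filled in, $c_i$ and $c_i'$ both become isotopic to the boundary of the mouth. When the mouth is filled in, they both become isotopic to the boundary of the foot. In each case $f_i$ becomes trivial, so $f_i\in\B$. The $f_i$ have disjoint supports, so they commute. By Proposition \ref{prop:goeritz} we obtain a homomorphism
\[\Z^{2k}\to\G_g,\qquad v=(v_1,\dots,v_{2k})\mapsto f^v=f_1^{v_1}\cdots f_{2k}^{v_{2k}},\]
whose image preserves the component of $x$.

\paragraph{Step 3: the distance estimates.}
The numbers $d_{\mathcal X}(x,f_ix)$ are finite. If $C_1$ is the largest of them, the triangle inequality gives
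\[d_{\mathcal X}(x,f^vx)\le C_1\sum_i|v_i| .\]
For $j\ne i$, the homeomorphism $f_j$ is the identity on $X_i$, so it does not change projections to $X_i$. By Facts 1 and 2 there are $\epsilon,C_2>0$ such that for all $i$ and $v$,
\[\epsilon|v_i|-C_2\le d_{X_i}(x,f_i^{v_i}x)=d_{X_i}(x,f^vx)\le 3\,d_{\mathcal X}(x,f^vx)+3 .\]
The last inequality uses that $X_i$ is a hole. Since $d_{\mathcal X}(f^vx,f^{v'}x)=d_{\mathcal X}(x,f^{v'-v}x)$, the map $v\mapsto f^vx$ is a quasi-isometric embedding. It follows that $v\mapsto f^v$ has finite, hence trivial, kernel. As $2k\ge2$, the component of $x$ is not hyperbolic. This proves Theorem \ref{thm:flats}.\qed

\section{Failure of the distance formula}\label{sec:formula}

Here we prove Theorem \ref{thm:formula}. Use the model of \S\ref{sec:model} with $k=1$ and $\ell=g-2$. Write $a=a_1$, and denote the two feet by $A^+$ and $A^-$.

\subsection{A lower bound for distance}\label{sec:caps}

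In this subsection we regard $V'$ as $V$ cut along the disk bounded by $a$, with $A^\pm$ the two copies of that disk. All curves are placed in minimal position with $a$ and with each other, for example as geodesics in a hyperbolic metric.

Let $\gamma,\gamma'$ be paths in $V'$ from $A^+$ to $A^-$. Joining their endpoints inside the feet gives a loop, well defined up to free homotopy. Let $\rho(\gamma,\gamma')$ be the norm of this loop in $F$, as defined in \S\ref{sec:free}. The function $\rho$ is symmetric and satisfies the triangle inequality.

\paragraph{Caps.}
A \emph{cap} of a primitive curve $c$ is a properly embedded disk $\Delta\subset V'$ of the following kind. If $c$ is disjoint from $a$, then $\pa\Delta=c$. Otherwise $\pa\Delta$ is the union of one arc of $c\setminus a$ and one arc in a foot. Caps exist: cut a disk bounded by $c$ along the disk bounded by $a$, after removing circles of intersection, and take an outermost piece.

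Suppose that $\Delta$ is inessential in $V'$, so that $\pa\Delta$ bounds a disk $E\subset\pa V'$. Then $\pa\Delta\ne c$, since otherwise $c\in\cN$, contradicting Lemma \ref{lem:normal}. So $E$ contains part of one foot. It must also contain the whole of the other foot, since otherwise $c$ and $a$ would form a bigon.

\paragraph{Admissible paths.}
A path from $A^+$ to $A^-$ is \emph{admissible} for a cap $\Delta$ if either
\begin{itemize}
\item $\Delta$ is essential in $V'$, and the path is transverse to $\Delta$ and crosses it at most once, or
\item $\Delta$ is inessential, and the path lies in the disk $E$.
\end{itemize}
Every cap has an admissible path. A path is \emph{admissible for $c$} if it is admissible for some cap of $c$.

\begin{prop}\label{prop:lipschitz}
If $\gamma,\gamma'$ are admissible for primitive curves $c,c'$, then
\[\rho(\gamma,\gamma')\le 6\,d_{\cP_g}(c,c')+6 .\]
\end{prop}

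\begin{proof}
By the triangle inequality, it suffices to show $\rho(\gamma,\gamma')\le6$ when $c$ and $c'$ are equal or disjoint. This follows from two claims.

\medskip
\emph{Claim 1.} Two paths that are admissible for the same cap $\Delta$ are at $\rho$-distance at most $3$.

If $\Delta$ is inessential, the paths can be closed up inside $E$, so the loop is trivial. If $\Delta$ is essential, recall that $\pa\Delta$ meets the feet in at most one arc. So the paths close up to a loop that crosses $\Delta$ at most three times, and Lemma \ref{lem:crossing} applies.

\medskip
\emph{Claim 2.} If $c,c'$ are equal or disjoint, then any caps $\Delta$ of $c$ and $\Delta'$ of $c'$ have a common admissible path, after isotopies of the caps that preserve the feet.

Such isotopies do not change the homotopy classes of admissible paths. If $\pa\Delta$ and $\pa\Delta'$ agree outside the feet, then the caps are isotopic and we are done. Otherwise the boundaries are disjoint outside the feet, and we may arrange that they cross at most once inside the feet. The boundaries of two disks in a 3-manifold cross an even number of times, so they are disjoint. Since $V'$ is irreducible, we may assume $\Delta\cap\Delta'=\emptyset$. There are three cases.
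\begin{itemize}
\item Both caps are essential. Follow an embedded path in the graph dual to $\Delta\cup\Delta'$, from a region meeting $A^+$ to a region meeting $A^-$. This gives a path crossing each cap at most once.
\item Exactly one cap, say $\Delta$, is inessential. The essential curve $\pa\Delta'$ misses $\pa E$, so it misses $E$. A path in $E$ is then admissible for both caps.
\item Both caps are inessential, with associated disks $E,E'\subset\pa V'$. Each of these disks contains one foot and meets the other, so they intersect. Their boundaries are disjoint and $\pa V'$ is not a sphere, so they are nested. A path in the smaller disk is admissible for both caps.\qedhere
\end{itemize}
\end{proof}

\paragraph{Dragging a foot.}
Let $*$ be the center of $A^+$, and set $Z^+=Z\cup A^+\subset\pa V'$. We say that $h\in\Mod(Z)$ \emph{drags $A^+$ along} $w\in\pi_1(Z^+,*)$ if there is an isotopy of $Z^+$, relative to its boundary, from the identity to $h$ (extended by the identity on $A^+$), under which $*$ traces out $w$. We use the same letter for a loop in $Z^+$ and its image in $F$.

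\begin{cor}\label{cor:drag}
If $h\in\B$ drags $A^+$ along $w$, then $\|w\|\le 6\,d_{\cP_g}(d,hd)+6$.
\end{cor}

\begin{proof}
Extend the isotopy over $V'$, keeping $A^-$ fixed. The final homeomorphism $\bar h$ of $V'$ is the identity on both feet. It carries caps of $d$ to caps of $hd$, and admissible paths to admissible paths. If $\gamma$ is admissible for $d$, then the track of $\gamma$ under the isotopy shows that the loop formed by $\gamma$ and $\bar h\gamma$ is freely homotopic to $w^{\pm1}$. So $\rho(\gamma,\bar h\gamma)=\|w\|$, and Proposition \ref{prop:lipschitz} applies.
\end{proof}

\subsection{The mapping classes $h_n$}

Place the feet so that their centers and the endpoints of the $e_j$ all lie on distinct leaves, and on distinct circles $\R/\Z\times\{t\}$. Take the feet and mouths very small. Let $\lambda$ be the circle $\R/\Z\times\{t\}$ through $*$, and let $\nu$ be the leaf through $*$. These loops lie in $Z^+$, and $\lambda$ crosses every leaf exactly once. So a neighborhood $Y\subset Z^+$ of $\lambda\cup\nu\cup A^+$ is a one-holed torus, and $\pi_1(Y,*)$ is free on $\lambda,\nu$.

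\paragraph{Step 1: long loops.}
The automorphism
\[\lambda\mapsto\lambda\nu\lambda,\qquad \nu\mapsto\lambda\nu\]
of $\pi_1(Y,*)$ has determinant 1. It is therefore induced by a homeomorphism $\psi$ of $Y$ that is the identity on $\pa Y\cup A^+$. We regard $\psi$ as an element of $\Mod(Z)$. The element $v_n=\psi^n(\lambda)$ is a positive word in $\lambda$ and $\nu$. If it contains $\lambda$ exactly $s_n$ times and $\nu$ exactly $t_n$ times, then $s_{n+1}=2s_n+t_n$ and $t_{n+1}=s_n+t_n$. Hence
\begin{equation}\label{eqn:growth}
s_n\ge2^n\qquad\text{and}\qquad t_n\le s_n .
\end{equation}
Fix $\xi\in\Mod(Z)$ that drags $A^+$ along $\lambda$. Then $\xi_n=\psi^n\xi\psi^{-n}$ drags $A^+$ along $v_n$.

\paragraph{Step 2: twisting around a mouth.}
Choose leaves $u,u'\subset Z$ bounding a thin annulus in $T$ that contains exactly one mouth and is disjoint from the feet and from $\nu$. The numbers $|u\cap e_j|$ and $|u'\cap e_j|$ differ for exactly one $j$. By Lemma \ref{lem:leaf}, the classes of $u,u'$ in $H_1(F)$ are distinct and have the same nonzero $x_0$-coordinate, so they are linearly independent.

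Lemmas \ref{lem:leaf} and \ref{lem:whitehead}(ii) give a homogeneous quasimorphism $\phi$ on $F$ with $\phi(u)>0$ that vanishes on $u'$ and on all separable elements. Choose $\kappa>0$ with $|\phi(ww')-\phi(w)-\phi(w')|\le\kappa$ for all $w,w'\in F$. Then
\begin{equation}\label{eqn:norm}
|\phi(w)|\le\kappa\|w\|\qquad\text{for all }w\in F.
\end{equation}

Set $\beta=(T_uT_{u'}^{-1})^M\in\Mod(Z)$. This element fixes $\nu$. Since $\lambda$ crosses each of $u,u'$ once,
\[\beta(\lambda)=\tilde u^{\,\pm M}(\tilde u')^{\mp M}\lambda\]
for based loops $\tilde u,\tilde u'$ that are freely homotopic to $u,u'$, with the two factors in the order in which $\lambda$ meets these leaves. Homogeneous quasimorphisms are conjugation invariant, so $|\phi(\beta\lambda)-\phi(\lambda)|\ge M\phi(u)-2\kappa$. Fix $M$ large enough that
\begin{equation}\label{eqn:gap}
|\phi(\beta\lambda)-\phi(\lambda)|\ge 4\kappa+1 .
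\end{equation}

\paragraph{Step 3: the commutator.}
Define
\[h_n=\xi_n\,\beta\,\xi_n^{-1}\beta^{-1}.\]
This is a word of length $4n+4$ in the fixed elements $\psi,\xi,\beta$, so its length in $\Mod(S)$ is $O(n)$. Filling in the feet kills $\xi_n$, and filling in the mouths kills $\beta$. Thus $h_n\in\B$. By Proposition \ref{prop:goeritz}, $h_n\in\G_g$ and $d_{\cP_g}(d,h_nd)<\infty$.

The element $\beta\xi_n\beta^{-1}$ drags $A^+$ along $\beta(v_n)$. So $h_n$ drags $A^+$ along a loop $w_n$ conjugate to $v_n\,\beta(v_n)^{-1}$. The word $\beta(v_n)$ is obtained from $v_n$ by replacing each $\lambda$ with $\beta\lambda$. Applying the quasimorphism inequality one letter at a time gives
\begin{align*}
|\phi(v_n)-s_n\phi(\lambda)-t_n\phi(\nu)|&\le\kappa(s_n+t_n-1),\\
|\phi(\beta v_n)-s_n\phi(\beta\lambda)-t_n\phi(\nu)|&\le\kappa(s_n+t_n-1).
\end{align*}
Together with (\ref{eqn:growth}) and (\ref{eqn:gap}), these imply
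\[|\phi(w_n)|\ge s_n(4\kappa+1)-2\kappa(s_n+t_n-1)-\kappa\ge s_n\ge2^n .\]

\paragraph{Conclusion.}
By (\ref{eqn:norm}) and Corollary \ref{cor:drag},
\[d_{\cP_g}(d,h_nd)\ge\frac{\|w_n\|}{6}-1\ge\frac{2^n}{6\kappa}-1 .\]
Since $h_n$ has length $O(n)$ in $\Mod(S)$, Fact 3 bounds the sum of the large subsurface projections by $O(n)$. This proves Theorem \ref{thm:formula}.\qed

\section*{Notation guide}

\begin{tabular}{ll}
$\G_g$ & Goeritz group of $S^3=V\cup_SW$\\
$\cP_g,\ \cR_g$ & primitive disk complex, reducing sphere complex\\
$r(d,b)$ & reducing curve surrounding a dual pair\\
$K,\ J,\ T$ & sum of $k$ trefoils, its neighborhood, and $\pa J$\\
$V',\ F$ & $J$ with $\ell$ tubes removed, and $\pi_1(V')$\\
$a_i,\ b_j$ & meridians of the handles and of the tubes\\
$Z$ & $T$ with the feet and mouths removed\\
$\cN$ & normal closure of the $a_i$ in $\pi_1(S)$\\
$\B$ & classes in $\Mod(Z)$ killed both by filling feet and by filling mouths\\
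$\|w\|$ & length of $w\in F$ as a product of separable elements\\
$\rho$ & distance between paths from $A^+$ to $A^-$
\end{tabular}

\end{document}
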